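# A short proof of the hydrodynamic limit for the Borodin–Ferrari dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Legras and Toninelli proved that the Borodin–Ferrari growth process converges to the solution of a non-convex Hamilton–Jacobi equation, either before shocks appear or for convex initial data. Lerouvillois and Toninelli simplified the proof and removed both restrictions. We give a much shorter proof of the general result. A min–max formula extends the dynamics to real-valued heights. The height concentrates around its mean, and the mean obeys the same slope bounds as the initial datum. One can therefore restart the process from its mean, and particle spacings at positive times never enter.

## 1. Introduction

### The model

Let $e_1,e_2$ be the standard basis of $\mathbb Z^2$ and put $e=e_1+e_2$. Write $|\cdot|$ for the sup norm and $B(x,r)=\{y\in\mathbb Z^2:|y-x|\le r\}$. Let $\mathcal H$ be the set of functions $h:\mathbb Z^2\to\mathbb R$ such that, for all $x$,
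$$h(x)\le h(x+e_i)\quad(i=1,2),\qquad h(x+e)\le h(x)+1 .$$
These functions are 1-Lipschitz.

The integer-valued elements of $\mathcal H$ are the height functions of interlaced particle configurations, with the conventions of [LT19]. The *lines* are the sets $x+\mathbb Ze$, and "right" is the direction $e$. The slot between $y-e$ and $y$ holds a particle if and only if $h(y)=h(y-e)$.

This slot carries an independent rate-one Poisson clock, which we call the clock at $y$. When it rings and the slot is empty, the first particle to its right jumps into it, provided that interlacing is preserved. The height drops by 1 at each site that the particle crosses.

The infinite system is the monotone limit of the systems in which only finitely many clocks ring. This is the construction of [T17]. In [LT19] the same process is written as an infimum over finite families of rings (see Remark 5.1 there). We write $\Phi_th$ for the height at time $t$, started from $h$.

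### The theorem

Fix an integer $M\ge1$ and put $\kappa=1/(2M)$. The function
$$v(\rho)=\frac{\sin(\pi\rho_1)\sin(\pi\rho_2)}{\pi\sin(\pi(\rho_1+\rho_2))},\qquad v(0)=0,$$
is continuous on the triangle $\mathbb T_\kappa=\{\rho_1,\rho_2\ge0,\ \rho_1+\rho_2\le1-\kappa\}$. Extend it from $\mathbb T_\kappa$ to a continuous function on $\mathbb R^2$. The proof shows that the choice of extension is irrelevant.

**Theorem.** *Let $h_L\in\mathcal H$, $L\in\mathbb N$, be integer-valued, with particle spacings at most $M$; that is, $h_L(x+Me)\le h_L(x)+M-1$ for all $x$. Suppose that $h_L(\lfloor Lx\rfloor)/L\to\phi_0(x)$ for every $x\in\mathbb R^2$. Then, almost surely,*
$$L^{-1}\Phi_{Lt}h_L(\lfloor Lx\rfloor)\to\phi(x,t)\quad\text{locally uniformly on }\mathbb R^2\times[0,\infty),$$
*where $\phi$ is the unique Lipschitz viscosity solution of*
$$\partial_t\phi+v(\nabla\phi)=0,\qquad\phi(\cdot,0)=\phi_0. \tag{1}$$

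This contains both main theorems of Legras and Toninelli [LT19]. They take $h_L=\lfloor L\phi_0(\cdot/L)\rfloor$, with $\nabla\phi_0$ in a compact subset of $\{\rho_1,\rho_2>0,\ \rho_1+\rho_2<1\}$, so our hypotheses hold for large $M$.

* Their Theorem 3.5 gives convergence in probability to the classical solution, for smooth $\phi_0$ and times before shocks appear.
* Their Theorem 3.6 gives convergence in probability to Hopf's formula $(tv+\phi_0^*)^*$, for convex $\phi_0$ and all times.

Both limits are Lipschitz viscosity solutions, the second by [BE84], so both equal $\phi$.

### Previous proofs, and what is new

The theorem in this generality is due to Lerouvillois and Toninelli [LeT22], whose proof is the simplest that I know of. The difficulty is that information travels faster where particles are sparser. A bound on the spacings is lost at positive times, so the estimate on the speed of propagation cannot be restarted.

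The proof in [LeT22] takes the graphical construction, the monotonicity theorems and the propagation estimate from [LT19]. It adds a second, space-time locality property, which comes from a correspondence with a discrete Gates–Westcott model. It then proves compactness of the random profiles, identifies their limit points, and establishes a uniqueness statement adapted to them.

Only the proof given here is new. It uses no lemma from either paper, and rests on three observations.

1. A clock ring acts by a min–max formula, which makes sense for real heights. Monotonicity is then immediate, and finite speed of propagation follows by counting paths.
2. All the clocks on one antidiagonal together affect the height by at most 1. Hence the height concentrates.
3. The *mean* height keeps the initial slope bounds exactly. By concentration we may restart from it, and the same propagation estimate applies again.

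Concentration over slabs in an oriented game appears in the work of Garnier and Ziliotto [GZ23]. The final step, from a monotone and local evolution to a viscosity solution, is the standard one of [BS91, R01].

### Results used

**(A) McDiarmid's inequality** [M89]. Suppose that $X$ is a function of $n$ independent variables, and that changing any one of them changes $X$ by at most 1. Then $\mathbb P(|X-\mathbb EX|>a)\le2e^{-2a^2/n}$. In particular, $\|X-\mathbb EX\|_p\le C_p\sqrt n$.

**(B) Uniqueness** [CL83, I84]. A continuous function $u$ is a viscosity solution if $\partial_t\psi+v(\nabla\psi)\le0$ at every local maximum of $u-\psi$ with $t>0$, for every smooth $\psi$, and the reverse inequality holds at local minima. For continuous $v$, problem (1) has at most one Lipschitz viscosity solution on $\mathbb R^2\times[0,T]$.

**(C) The equilibrium speed** ([T17, Theorem 3.1], with the value computed in [CF17]). Let $\rho_1,\rho_2>0$ and $\rho_1+\rho_2<1$. There is a random $h^\rho\in\mathcal H$, independent of the clocks, with $h^\rho(0)=0$ and stationary ergodic gradients of mean $\rho$, such that $\Phi_th^\rho(0)/t\to-v(\rho)$ in probability. By the ergodic theorem [BD91], $h^\rho(y)=\rho\cdot y+o(|y|)$ almost surely.

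Both earlier proofs also rely on (C). We use it only to identify the function $v$. The proof is complete at the end of Section 5. An optional appendix computes $v$ directly, so that (C) can be dispensed with.

Throughout, $C$ denotes a constant depending only on $\kappa$, and $C_p$ may also depend on $p$.

## 2. The update rule

In terms of heights, a ring at $y$ causes a jump exactly when
$$h(y-e_1)=h(y-e_2)=h(y)-1 .$$
This says that the slot is empty and that the two particles which could block the jump lie to its left. The jump lowers the sites $y+ke$, $k\ge0$, for which $h(y+ke)=h(y)+k$. If there is no jump, then $\max_ih(y-e_i)=h(y)$.

In both cases the ring replaces $h$ by $T_yh$, where
$$T_yh(y+ke)=\min\Big\{h(y+ke),\ k+\max_{i=1,2}h(y-e_i)\Big\}\qquad(k\ge0), \tag{2}$$
and $T_yh=h$ at all other sites.

We use (2) for real-valued $h$ as well. The map $T_y$ preserves order, commutes with adding constants, and satisfies $T_yh\le h$. It also preserves $\mathcal H$. Indeed, if it lowers the site $z=y+ke$, then
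$$T_yh(z)\ge k+h(y-e_i)\ge h(z-e_i),\qquad T_yh(z+e)\le T_yh(z)+1 .$$

For finite $B\subset\mathbb Z^2$, let $\Phi^B_{s,t}$ apply $T_y$, in chronological order, for each ring during $(s,t]$ at a site $y$ with $y-e_1,y-e_2\in B$. Ties are broken in a fixed order. Put $\Phi^B_t=\Phi^B_{0,t}$.

Adding rings lowers the result, so $\Phi_t^Bh$ decreases as $B\uparrow\mathbb Z^2$. The limit is $\Phi_th$. Each update used by $\Phi^B_{s,t}$ preserves the property "$h\le g+a$ on $B$". Hence
$$\Phi^B_{s,t}h(x)-\Phi^B_{s,t}g(x)\le\max_B\,(h-g)\qquad(x\in B). \tag{3}$$

## 3. Locality and concentration

Put $\lambda=9^{1/\kappa}$ and $c=2\lambda$.

**Lemma 1 (locality).** *For $x\in\mathbb Z^2$ and $t\ge0$ there is a random variable $R=R(x,t)\ge0$, depending only on the clocks, with two properties. First, $\mathbb P(R>r)\le2e^{-r/2}$ for $r\ge ct$. Second, if $r\ge R$ and $h\in\mathcal H$ satisfies*
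$$h(x)-h(x-ne)\le(1-\kappa)n\quad\text{for all integers }n>r, \tag{4}$$
*then $\Phi_th(x)=\Phi_t^{B(x,r)}h(x)\ge h(x)-r$.*

*Proof.* Consider paths from $x$ with steps $-e$, $-e_1$ and $-e_2$. Call steps of the last two kinds *turns*. A path is *open* if each turn can be assigned a ring of the clock at its starting site, with ring times in $(0,t]$ that strictly decrease along the path. By a first moment bound, a path with $j$ turns is open with probability at most $t^j/j!\le e^{\lambda t}\lambda^{-j}$.

Let $R$ be the supremum of the $n$ for which some open path of length $n$ has at least $\kappa n$ turns. Then
$$\mathbb P(R>r)\le\sum_{n>r}3^ne^{\lambda t}9^{-n}\le2e^{\lambda t-r},$$
which gives the first property.

Let $B=B(x,r)$ and let $\Lambda\supset B$ be finite. Write $H$ and $G$ for the evolutions of $h$ under $\Phi^\Lambda$ and $\Phi^B$. Place a token at $x$, and go through the rings used by $H$ backwards from time $t$. Superscripts $-$ and $+$ denote values just before and just after the current ring.

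Suppose that the token is at $z$ and the ring is at $y$.

* If the ring does not change $H(z)$, the token stays. Put $z'=z$ and $k=0$.
* Otherwise $z=y+ke$ for some $k\ge0$. The token makes $k$ steps $-e$, and then turns to a site $z'\in\{y-e_1,y-e_2\}$ at which $G^-$ is largest.

By (2),
$$H^+(z)\ge k+H^-(z'),\qquad G^+(z)\le k+G^-(z'). \tag{5}$$
When the token moves, the second inequality requires that $G$ also use this ring.

The token traces an open path. Let $n$ be its length, $K$ its number of steps $-e$, and $x'$ its endpoint. Summing the first inequality in (5) gives
$$h(x)\ge\Phi_t^\Lambda h(x)\ge K+h(x')\ge K+h(x-ne). \tag{6}$$
If $n>r$, then (4) and (6) give $K\le(1-\kappa)n$. The path then has at least $\kappa n$ turns, so $n\le R\le r$, a contradiction.

Thus $n\le r$. Every turn starts within distance $r-1$ of $x$, so $G$ uses its ring. Summing the second inequality in (5) gives
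$$\Phi_t^Bh(x)\le K+h(x')\le\Phi_t^\Lambda h(x).$$
The two sides are therefore equal, and by (6) they are at least $h(x)-r$. Now let $\Lambda\uparrow\mathbb Z^2$. ∎

Let
$$\mathcal H_\kappa=\{h\in\mathcal H:\ h(x+e)\le h(x)+1-\kappa\text{ for all }x\}.$$
Every $h\in\mathcal H_\kappa$ satisfies (4) for all $x$ and $r$. So $h(x)-R\le\Phi_th(x)\le h(x)$, and we may define the mean height
$$S_th=\mathbb E\,\Phi_th .$$
For $h\in\mathcal H_\kappa$ and finite $B\supset B(x,ct)$, Lemma 1 also gives
$$\|\Phi^B_th(x)-\Phi_th(x)\|_p\le\|R\,\mathbf 1_{R>ct}\|_p\le C_p . \tag{7}$$

**Lemma 2 (concentration).** *For $h\in\mathcal H_\kappa$, $x\in\mathbb Z^2$ and $1\le p<\infty$,*
$$\|\Phi_th(x)-S_th(x)\|_p\le C_p\sqrt{1+t}.$$

*Proof.* By (7), it suffices to prove concentration for $X=\Phi_t^{B(x,ct)}h(x)$. Group the clocks that it uses by antidiagonals $\{y:y_1+y_2=j\}$. This gives at most $4ct+1$ independent groups. We show that deleting all the rings of one group raises $X$ by an amount in $[0,1]$. Changing one group then changes $X$ by at most 1, and (A) applies.

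Let $H$ and $G$ be the evolutions with and without the rings on antidiagonal $j$, so that $H\le G$. A ring at $y$ changes only sites $z$ with $z_1+z_2\ge y_1+y_2$. The new value at $z$ depends only on the old values at $z$, $y-e_1$ and $y-e_2$. Hence $H=G$ on $\{z_1+z_2<j\}$ at all times.

The inequality $H\ge G-1$ holds initially and is preserved by common rings. It is also preserved by a ring at a site $y$ of antidiagonal $j$, because
$$k+H(y-e_1)=k+G(y-e_1)\ge G(y+ke)-1 ,$$
where the last step uses that $G$ is 1-Lipschitz. ∎

## 4. The mean height

The map $S_t$ preserves order and commutes with adding constants. It also commutes with translations, since the law of the clocks is translation invariant. So it preserves every inequality of the form $h(\cdot+z)\le h+a$. In particular,
$$S_t\mathcal H_\kappa\subset\mathcal H_\kappa . \tag{8}$$
This takes the place of any control on spacings at positive times.

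**Lemma 3.** *For $h,g\in\mathcal H_\kappa$, $x\in\mathbb Z^2$ and $0\le s\le t$:*

(a) $0\le h(x)-S_th(x)\le ct+C$;

(b) $S_th(x)-S_tg(x)\le\max_{B(x,ct)}(h-g)+C$;

(c) $|S_th(x)-S_{t-s}S_sh(x)|\le C(1+t)^{2/3}$.

*Proof.* Part (a) follows from $\mathbb ER\le ct+C$. Part (b) follows from (3) and (7).

For (c), let $B=B(x,ct)$. We compare, in turn, the four numbers
$$S_th(x),\qquad\mathbb E\,\Phi^B_{s,t}\Phi_sh(x),\qquad\mathbb E\,\Phi^B_{s,t}S_sh(x),\qquad S_{t-s}S_sh(x).$$
Adding rings lowers heights, so $\Phi_th\le\Phi^B_{s,t}\Phi_sh\le\Phi^B_th$. By (7), the first two numbers differ by at most $C$.

By (3) and Lemma 2 with $p=12$, the middle two differ by at most
$$\mathbb E\max_B|\Phi_sh-S_sh|\le C|B|^{1/12}\sqrt{1+t}\le C(1+t)^{2/3}.$$

The last two differ by at most $C$, by (7) applied to $S_sh$. This is allowed by (8). ∎

For $\rho\in\mathbb T_\kappa$, the linear function $\ell_\rho(x)=\rho\cdot x$ belongs to $\mathcal H_\kappa$. Translating it only adds a constant. Hence, for $t>0$,
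$$S_t\ell_\rho=\ell_\rho-t\,v_t(\rho)$$
for some number $v_t(\rho)$. By Lemma 3(b),
$$|v_t(\rho)-v_t(\rho')|\le2c|\rho-\rho'|+C/t. \tag{9}$$

**Lemma 4.** *For every $\rho\in\mathbb T_\kappa$, we have $v_t(\rho)\to v(\rho)$ as $t\to\infty$.*

*Proof.* By (9) and the continuity of $v$, we may assume that $\rho$ is interior to $\mathbb T_\kappa$. Take $h^\rho$ from (C). Almost surely, it satisfies (4) with $x=0$ and $r=ct$ for all large $t$. By Lemma 1 and (3), with probability tending to one,
$$|\Phi_th^\rho(0)-\Phi_t\ell_\rho(0)|\le\max_{B(0,ct)}|h^\rho-\ell_\rho| .$$
The right side is almost surely $o(t)$. So $\Phi_t\ell_\rho(0)/t\to-v(\rho)$ in probability. By Lemma 2, its mean $-v_t(\rho)$ has the same limit. ∎

## 5. Proof of the theorem

The spacing assumption gives
$$h_L(x)-h_L(x-ne)\le n-\lfloor n/M\rfloor\le(1-\kappa)n\qquad(n\ge M). \tag{10}$$
Consequently $f=\phi_0$ satisfies
$$f(x)\le f(x+ae_i),\qquad f(x+ae)\le f(x)+(1-\kappa)a\qquad(x\in\mathbb R^2,\ a\ge0). \tag{11}$$
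Thus $g_L=L\phi_0(\cdot/L)$ belongs to $\mathcal H_\kappa$. Define the deterministic functions
$$u_L(x,t)=L^{-1}S_{Lt}g_L(\lfloor Lx\rfloor).$$

**Step 1: the means converge.** By (8) and Lemma 3(a),(c),
$$|u_L(x,t)-u_L(y,s)|\le|x-y|+c|t-s|+o(1),$$
uniformly for bounded times. By the Arzelà–Ascoli argument, every subsequence has a further subsequence that converges locally uniformly. Its limit $u$ is Lipschitz, $u(\cdot,0)=\phi_0$, and each $u(\cdot,t)$ satisfies (11).

Let $\rho\in\mathbb T_\kappa$ and $0<s\le t$. By Lemma 3(c),
$$S_{Lt}g_L=S_{Ls}\big(S_{L(t-s)}g_L\big)+o(L).$$
Apply Lemma 3(b) at time $Ls$ to $S_{L(t-s)}g_L$ and $\ell_\rho$, in both orders. Dividing by $L$ and using Lemma 4, we get in the limit
$$\min_{|z|\le cs}\big[u(x+z,t-s)-\rho\cdot z\big]\ \le\ u(x,t)+s\,v(\rho)\ \le\ \max_{|z|\le cs}\big[u(x+z,t-s)-\rho\cdot z\big]. \tag{12}$$

Suppose that $\psi$ is smooth and that $u-\psi$ has a local maximum at $(x,t)$, with $t>0$. Put $\rho=\nabla\psi(x,t)$. Comparing one-sided difference quotients of $u$ and $\psi$ in the directions $e_1,e_2,e$, we see from (11) that $\rho\in\mathbb T_\kappa$.

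As $s\downarrow0$, the right side of (12) is at most $u(x,t)-s\,\partial_t\psi(x,t)+o(s)$. Therefore $\partial_t\psi+v(\nabla\psi)\le0$ at $(x,t)$. At a local minimum, the left side of (12) gives the opposite inequality in the same way.

So $u$ is a Lipschitz viscosity solution of (1). By (B), the whole sequence $u_L$ converges to $\phi$.

**Step 2: the random heights converge.** Fix $x\in\mathbb R^2$ and $t>0$, and put $X=\lfloor Lx\rfloor$. Lemma 2 with $p=4$ gives, for every $\delta>0$,
$$\mathbb P\big(|L^{-1}\Phi_{Lt}g_L(X)-u_L(x,t)|>\delta\big)=O(L^{-2}).$$
Also $\mathbb P(R(X,Lt)>cLt)\le2e^{-cLt/2}$. By the Borel–Cantelli lemma, almost surely $L^{-1}\Phi_{Lt}g_L(X)\to\phi(x,t)$, and $R(X,Lt)\le cLt$ for all large $L$.

For large $L$, Lemma 1 then applies with $r=cLt$ to $g_L$ and, by (10), to $h_L$. By (3),
$$|\Phi_{Lt}h_L(X)-\Phi_{Lt}g_L(X)|\le\max_{B(X,cLt)}|h_L-g_L|=o(L).$$
The last equality holds because the $h_L$ are 1-Lipschitz, so their rescalings converge to $\phi_0$ locally uniformly.

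We now have almost sure convergence at all rational $(x,t)$, the case $t=0$ being the hypothesis. The rescaled heights are non-increasing in $t$, and 1-Lipschitz in $x$ up to an error $1/L$. Since $\phi$ is continuous, the convergence is locally uniform. ∎

## Appendix. Lemma 4 without the equilibrium theory

This appendix replaces (C) by a computation on a finite torus. The stationarity of the uniform measure in Step 1 is from [T17]. Step 2 is a torus analogue of the identity in [CF17] between the speed and a count of tilings with a defect. The diagonalisation in Step 3 is the classical free-fermion one.

Fix $\rho$ in the interior of $\mathbb T_\kappa$. For large $t$, put
$$N=\lceil3ct\rceil,\qquad P=N^3,\qquad k=\lfloor\rho_1N\rfloor,\qquad n=N-k .$$
Let $\Omega_m$ be the finite set of integer-valued $h\in\mathcal H$, modulo constants, such that
$$h(x+Ne_1)=h(x)+k,\qquad h(x+Pe_2)=h(x)+m .$$
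Their slope is $\rho^m=(k/N,m/P)$. Let $w_m\in[0,P]$ be the average over $h\in\Omega_m$ of the number of $j\in\{0,\dots,P-1\}$ for which $T_{x-je}$ lowers $h(x)$. This does not depend on $x$. Set $w_m=0$ if $\Omega_m$ is empty.

**Step 1: if $\rho^m\in\mathbb T_\kappa$, then $|w_m-v_t(\rho^m)|\le Ct^{-1/3}$.**

Put $\ell=\ell_{\rho^m}$, and note that $\lfloor\ell\rfloor\in\Omega_m$. Let $\tilde\Phi$ be the dynamics with clocks that are periodic under $Ne_1$ and $Pe_2$. On $\Omega_m$ it is a finite Markov chain, and each line is a cycle of $P$ slots holding at least one particle.

The total rate out of a state is the number of admissible left moves of its particles. The total rate into it is the number of admissible right moves. We check that these are equal.

For a particle $b$, let $b'$ be the next particle to the right on its line. Let $b^+$ and $b^-$ be the first particles to its right on the lines above and below. Identify particles with their horizontal coordinates. The number of left moves of $b'$, minus the number of right moves of $b$, is
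$$\big(b'-\max(b^+,b^-)\big)-\big(\min(b^+,b^-)-b\big)=\big((b^-)^+-b^-\big)-(b^+-b).$$
The maps $b\mapsto b'$ and $b\mapsto b^-$ permute the particles of the torus, so summing over $b$ shows that the two rates agree. Hence the uniform law is stationary. For uniform $h$,
$$\mathbb E\big[h(0)-\tilde\Phi_sh(0)\big]=s\,w_m. \tag{13}$$

The proof of Lemma 1 applies to periodic clocks. Successive turns start on adjacent lines, which never ring together, and the first moment bound $t^j/j!$ is unchanged. Moreover, the clocks used in $B(x,ct)$ are independent, as in the plane. So (7) and Lemma 2 give
$$\|\tilde\Phi_t\ell(x)-\ell(x)+t\,v_t(\rho^m)\|_p\le C_p\sqrt t .$$
The quantity inside the norm is periodic in $x$, with $N^4$ sites per period. Taking $p=24$, its sup norm has mean at most $Ct^{2/3}$.

The dynamics does not increase sup-norm distances, so errors over successive time intervals add. For every $j\in\mathbb N$,
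$$\mathbb E\sup_x|\tilde\Phi_{jt}\ell(x)-\ell(x)+jt\,v_t(\rho^m)|\le Cjt^{2/3}.$$
For $h\in\Omega_m$ with $h(0)=0$, the difference $h-\ell$ is bounded. Therefore $\tilde\Phi_{jt}h-\tilde\Phi_{jt}\ell$ is bounded uniformly in $j$. Compare with (13) at $s=jt$, divide by $jt$, and let $j\to\infty$.

**Step 2: a trace formula.**

A *row* $f=h(\cdot,x_2)$ has increments 0 or 1. Up to a constant, it is determined by the positions of its $n$ flat steps in $\mathbb Z/N\mathbb Z$. A row $f'$ may follow $f$ exactly when $f\le f'\le f(\cdot-1)+1$. Equivalently, $f'$ is obtained by advancing some of the flat steps of $f$ by one unit, without collisions. Each move raises one site per period by 1.

Give each move a weight $q>0$. The transfer matrix is then
$$V={\textstyle\bigwedge^n}(I+qU),$$
where $U$ is the cyclic shift on $\mathbb C^N$ with the sign $(-1)^{n-1}$ on its wrap-around entry. Indeed, collisions vanish in the exterior power, and this sign cancels the sign of the cyclic reordering. Let $W$ be the part of $V$ of degree one in $q$. We claim that
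$$\operatorname{tr}V^P=\sum_m|\Omega_m|\,q^{Nm},\qquad\operatorname{tr}(V^PW)=N\sum_m|\Omega_m|\,w_m\,q^{Nm}. \tag{14}$$

The first identity is immediate. The second trace counts pairs $(g,x)$, with weight $q^{Nm}$. Here $g$ is a height function on the cylinder formed by rows $0,\dots,P$, modulo constants. The site $x$ lies in row $P$, and raising $g(x)$ by 1 turns row $P$ into row $0$ plus $m$.

Suppose that $h\in\Omega_m$, that $x$ lies in row $P$, and that $T_y$ lowers $h(x)$, where $y=x-je$ and $0\le j<P$. Lowering $h$ by 1 at $y,y+e,\dots,x$ produces such a pair $(g,x)$.

Conversely, take a pair $(g,x)$. Counting moves gives $Nm\le nP+1$, and hence $m\le nP/N$. Therefore
$$g(x)-g(x-Pe)=m+kP/N-1<P .$$
So there is a least $j\in\{0,\dots,P-1\}$ for which $y=x-je$ satisfies $g(y)=g(y-e)$. Since $g(x)$ can be raised within its row, $g(x-e_1)=g(x)=g(x+e_1)-1$. For $z=x-ie$ with $1\le i\le j$, it follows that
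$$g(z+e_1)\ge g(x+e_1)-i=g(z)+1,\qquad g(z+e_2)\ge g(x-e_1)-(i-1)=g(z)+1 .$$
Thus raising $g$ by 1 at $y,\dots,x$ gives a height function $h$. It belongs to $\Omega_m$, and $T_y$ lowers $h(x)$. The two constructions are mutually inverse, which proves (14).

**Step 3: asymptotics.**

The eigenvalues of $U$ are the $N$ roots of $\zeta^N=(-1)^{n-1}$. So $V$ and $W$ have a common eigenbasis, indexed by the sets $J$ of $n$ roots. Their eigenvalues are $\prod_{\zeta\in J}(1+q\zeta)$ and $q\sum_{\zeta\in J}\zeta$, respectively.

Let $J_0$ consist of the $n$ roots closest to 1. As $t\to\infty$, they fill the arc $|\arg\zeta|\le\theta$, where $\theta=\pi(1-\rho_1)$. The function $|1+qe^{\mathrm i\alpha}|$ decreases on $[0,\pi]$, with non-zero derivative at $\theta$. So every other eigenvalue of $V$ has modulus at most $1-\gamma/N$ times that of $J_0$, for some $\gamma=\gamma(q,\rho)>0$.

Since $2^N(1-\gamma/N)^P\to0$, the other sets $J$ are negligible. For each fixed $q>0$,
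$$\frac{\log\operatorname{tr}V^P}{NP}\to F(q):=\frac1{2\pi}\int_{-\theta}^{\theta}\log(1+qe^{\mathrm i\alpha})\,d\alpha,\qquad\frac{\operatorname{tr}(V^PW)}{N\operatorname{tr}V^P}\to\frac{q\sin\theta}{\pi}. \tag{15}$$

Choose $q=\sin(\pi\rho_2)/\sin(\pi(\rho_1+\rho_2))$. Then
$$\frac{q\sin\theta}\pi=v(\rho),\qquad qF'(q)=\frac1\pi\arg(1+qe^{\mathrm i\theta})=\rho_2 .$$
Let $\mu$ be the probability measure on $\mathbb Z$ with $\mu(m)\propto|\Omega_m|q^{Nm}$. By (14) and (15), $\sum_m\mu(m)w_m\to v(\rho)$, and for each real $s$,
$$\sum_m\mu(m)e^{sNm}=\exp\big(NP\,[F(qe^s)-F(q)+o(1)]\big).$$

Fix a small $\varepsilon>0$. By Chernoff's bound, $\mu(|m/P-\rho_2|>\varepsilon)$ is exponentially small in $NP$. Since $w_m\le P$, these values of $m$ contribute $o(1)$ to $\sum_m\mu(m)w_m$.

For the remaining $m$ and large $t$, we have $\rho^m\in\mathbb T_\kappa$. Step 1 and (9) then give $|w_m-v_t(\rho)|\le2c\varepsilon+o(1)$, uniformly in $m$. Hence $\limsup_{t\to\infty}|v_t(\rho)-v(\rho)|\le2c\varepsilon$. Letting $\varepsilon\downarrow0$ proves Lemma 4 for interior slopes, and (9) extends it to all of $\mathbb T_\kappa$. ∎

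## References

The model was introduced in [BF14].

* [BE84] M. Bardi, L. C. Evans, On Hopf's formulas for solutions of Hamilton–Jacobi equations, *Nonlinear Anal.* 8 (1984), 1373–1381.
* [BS91] G. Barles, P. E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, *Asymptotic Anal.* 4 (1991), 271–283.
* [BD91] D. Boivin, Y. Derriennic, The ergodic theorem for additive cocycles of $\mathbb Z^d$ or $\mathbb R^d$, *Ergodic Theory Dynam. Systems* 11 (1991), 19–39.
* [BF14] A. Borodin, P. L. Ferrari, Anisotropic growth of random surfaces in 2+1 dimensions, *Comm. Math. Phys.* 325 (2014), 603–684.
* [CF17] S. Chhita, P. L. Ferrari, A combinatorial identity for the speed of growth in an anisotropic KPZ model, *Ann. Inst. Henri Poincaré D* 4 (2017); arXiv:1508.01665.
* [CL83] M. G. Crandall, P.-L. Lions, Viscosity solutions of Hamilton–Jacobi equations, *Trans. Amer. Math. Soc.* 277 (1983), 1–42.
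* [GZ23] G. Garnier, B. Ziliotto, Percolation games, *Math. Oper. Res.* 48 (2023); arXiv:2110.12227.
* [I84] H. Ishii, Uniqueness of unbounded viscosity solution of Hamilton–Jacobi equations, *Indiana Univ. Math. J.* 33 (1984), 721–748.
* [LT19] M. Legras, F. L. Toninelli, Hydrodynamic limit and viscosity solutions for a 2D growth process in the anisotropic KPZ class, *Comm. Pure Appl. Math.* 72 (2019), 620–666; arXiv:1704.06581.
* [LeT22] V. Lerouvillois, F. L. Toninelli, Hydrodynamic limit for a 2D interlaced particle process, *Ann. Appl. Probab.* 32 (2022), 167–190; arXiv:2003.08161.
* [M89] C. McDiarmid, On the method of bounded differences, in *Surveys in Combinatorics 1989*, Cambridge Univ. Press, 148–188.
* [R01] F. Rezakhanlou, Continuum limit for some growth models II, *Ann. Probab.* 29 (2001), 1329–1372.
* [T17] F. L. Toninelli, A (2+1)-dimensional growth process with explicit stationary measures, *Ann. Probab.* 45 (2017), 2899–2940; arXiv:1503.05339.
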